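# Work statistics and thermal phase transitions of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work done on a quantum many-body system has been proposed as a probe of thermal phase transitions. The existing indicator, the temperature derivative of the average work, was developed for sudden quenches. It diverges only if the correlation length exponent obeys $\nu\le2/d$, and it stays finite at a Berezinskii-Kosterlitz-Thouless (BKT) transition. We go beyond these restrictions by using the work distribution at a single temperature. For an arbitrary unitary protocol, we prove an inequality that bounds the number of zeros of the work generating function from below in terms of the Fisher zeros. It implies that every nonanalyticity of the free energy, even of infinite order, produces an extensive number of work zeros arbitrarily near the origin, for almost every overall scale of the final Hamiltonian. No scaling hypothesis is needed. For a fixed local protocol of any finite duration, we also prove that each work cumulant is an exact finite sum of equilibrium susceptibilities. Equilibrium finite-size scaling then gives a growth $L^{n/\nu}$ of the $n$th cumulant for $n>d\nu$, whatever the value of $\nu$.

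## I. INTRODUCTION

The work done on an isolated quantum system is a random variable, defined by one energy measurement before the process and another after it [1]. In a many-body system its distribution is sensitive to collective behavior. This is well established for quantum phase transitions, where the moments of work display singularities and universal scaling after both sudden and slow quenches [2–5].

Less is known about thermal phase transitions. Zhang and Wu found a cusp in the average work of two solvable mean-field models [6]. Ng and Yang then considered short-range systems [7]. Combining finite-size scaling with Monte Carlo data for hard-core bosons, they showed that $\partial\langle W\rangle/\partial T$ locates Ising and three-state Potts transitions. They also obtained a good estimate of a BKT temperature from intermediate sizes. More recently, Qiao, Xu, and Quan used the dynamic renormalization group to find how work cumulants scale with the driving time when an $O(N)$ field theory is driven slowly to its critical point [8].

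Three limitations are noted in Ref. [7]. The indicator does not diverge when $\nu>2/d$, which includes the three-dimensional superfluid transition. At a BKT transition it has only a smooth peak, and such peaks ultimately lie above $T_{\rm BKT}$. Finally, the analysis covers only sudden quenches. It is therefore natural to ask whether work statistics can reveal every thermal transition, and for which protocols.

We address this question with two theorems. The first compares the zeros of the work generating function with the Fisher zeros [9]. It applies to any protocol and to transitions of any order, provided that the overall scale of the final Hamiltonian avoids a set of Hausdorff dimension zero. The second applies to each individual local protocol of finite duration. It reduces all work cumulants to equilibrium quantities and needs no decay of correlations, so it holds at the critical point itself.

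Both proofs build on existing ideas. Zeros of generating functions are used in the theory of dynamical phase transitions [10], and they can be extracted from high cumulants [11]. Our comparison of zeros adapts the potential-theoretic method of restricting entire functions to complex lines [12]. Our flow equation for an effective Hamiltonian is related to quantum belief propagation and to Kuwahara's treatment of logarithms of operator products [13]. To our knowledge, neither of the resulting statements about work has appeared before.

Section II presents the two theorems and the finite-size scaling of the cumulants. Section III applies them to hard-core bosons, and Sec. IV concludes. The appendices contain the estimates on Fisher zeros and on locality.

## II. WORK DISTRIBUTION AROUND THERMAL PHASE TRANSITIONS

### A. Generating function and its zeros

Consider $N=L^d$ sites with finite-dimensional Hilbert spaces and a Hamiltonian with $\|H\|\le JN$. Let $Z(\beta)=\mathrm{Tr}\,e^{-\beta H}$. We assume that

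$$\phi(\beta)=\lim_{L\to\infty}N^{-1}\ln Z(\beta)$$

exists for real $\beta$, as it does for translation-invariant finite-range interactions. By a thermal phase transition we mean a point $\beta_c$ at which $\phi$ is not analytic.

The system starts in the Gibbs state, and a measurement of $H$ gives $E_i$. A unitary $U$ then acts, and a measurement of the final Hamiltonian $H_f$ gives $E_f$. In Secs. II A and II B, both $U$ and $H_f$ are arbitrary and may depend on $L$ in any way.

We allow the final Hamiltonian to carry an overall scale $x$, so that the work is

$$W_x=xE_f-E_i .\tag{1}$$

The original protocol has $x=1$. Any other $x>0$ is realized by ending the protocol with a change of all couplings by a common factor. This stage may have any speed, because it causes no transitions. The generating function is

$$G_x(s)=\langle e^{-sW_x}\rangle=\frac{\mathrm{Tr}\left[U^\dagger e^{-sxH_f}U\,e^{-(\beta-s)H}\right]}{Z(\beta)} ,\tag{2}$$

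and the cumulants are defined by $\ln G_x(s)=\sum_{n\ge1}(-s)^n\kappa_n(W_x)/n!$.

The function $G_x$ is entire. Let $s_j$ be its zeros, repeated according to multiplicity, and put

$$R_x=\min_j|s_j|,\qquad \mathcal N_x(r)=\sum_{|s_j|<r}\ln\frac{r}{|s_j|}.\tag{3}$$

Thus $R_x$ is the radius of convergence of the cumulant series, and $\mathcal N_x$ is a weighted count of zeros. We write $R_F$ and $\mathcal N_F$ for the same quantities formed from the Fisher zeros, that is, the zeros of $Z(\beta-s)$. For the thermodynamic limit we define

$$n_x(r)=\limsup_{L\to\infty}\mathcal N_x(r)/N .$$

### B. Comparison with Fisher zeros

Setting $x=0$ in Eq. (2) gives $Z(\beta-s)/Z(\beta)$. This corresponds to switching off the Hamiltonian completely. The next theorem shows that the information contained in this extreme case survives at almost every $x$, including values arbitrarily close to $1$.

Exceptional sets will be measured by their logarithmic capacity, denoted cap. We use the following standard facts about Borel sets [14].

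- Capacity is the supremum of the capacities of compact subsets, and it is continuous along increasing unions.
- A real set of length $\ell$ has capacity at least $\ell/4$.
- Sets of zero capacity have Hausdorff dimension zero, and countable unions of them have zero capacity.

**Theorem 1.**

(a) For every $L$, $\beta$, $r>0$, $x_0>0$, and $M>1$, the set

$$\mathcal E=\{x\in[0,x_0]:\ \mathcal N_x(Mr)<\mathcal N_F(r)\}\tag{4}$$

has capacity at most $x_0/M$. In particular,

$$R_x\le MR_F\tag{5}$$

for all but a fraction $4/M$ of the values $x\in[0,x_0]$.

(b) Let $\beta=\beta_c$ be any thermal phase transition. Then $R_F\to0$ as $L\to\infty$, so $R_x\to0$ in measure on every interval $[0,x_0]$. Moreover, for all $x>0$ outside a set of zero capacity,

$$n_x(r)>0\quad\text{for every } r>0 .\tag{6}$$

(c) Suppose in addition that

$$\phi(\beta_c+y)=\text{polynomial}+A_\pm|y|^{2-\alpha}+o(|y|^{2-\alpha})\qquad(y\to0^\pm),$$

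where the singular term is not itself a polynomial. Then, for all $x>0$ outside a set of zero capacity,

$$\limsup_{r\to0}\,n_x(r)/r^{2-\alpha}>0 .\tag{7}$$

There is no restriction on the sign or size of $\alpha$.

*Proof of (a).* The joint generating function $\Phi(u,v)=\langle e^{uE_i-vE_f}\rangle$ is entire on $\mathbb C^2$. It satisfies $\Phi(0,0)=1$ and $G_x(s)=\Phi(s,xs)$, which also defines $G_x$ for complex $x$. The average

$$\Psi(u,v)=\int_0^{2\pi}\ln\left|\Phi(e^{i\theta}u,e^{i\theta}v)\right|\frac{d\theta}{2\pi}$$

is plurisubharmonic. That is, it is upper semicontinuous and becomes subharmonic whenever $u$ and $v$ are holomorphic functions of one variable. It is also invariant under a common phase of $u$ and $v$. Jensen's formula gives

$$\mathcal N_x(\rho)=\Psi(\rho,x\rho),\qquad \mathcal N_0=\mathcal N_F .\tag{8}$$

Hence $\mathcal N_x(\rho)$ is upper semicontinuous in $x$, and $\mathcal E$ is relatively open. Since $\mathcal N_F$ is nondecreasing, $0\notin\mathcal E$.

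Let $S\subset\mathcal E$ be compact with positive capacity, and let $\varpi$ be its equilibrium measure. The Green function

$$g(x)=\int\ln|x-y|\,d\varpi(y)-\ln\mathrm{cap}\,S$$

is harmonic off $S$ and nonnegative by Frostman's theorem [14]. It equals $\ln|x|+O(1)$ at infinity. Because $S\subset[0,x_0]$,

$$e^{g(0)}\le x_0/\mathrm{cap}\,S .\tag{9}$$

On the connected domain $\mathbb C\setminus S$, define

$$w(x)=\mathcal N_x\!\left(Mr\,e^{-g(x)}\right).$$

Locally $g=\mathrm{Re}\,\eta$ with $\eta$ holomorphic. Phase invariance gives $w=\Psi(Mre^{-\eta},xMre^{-\eta})$, so $w$ is subharmonic. It is bounded above because $(1+|x|)e^{-g(x)}$ is bounded.

Since $g\ge0$, we have $w(x)\le\mathcal N_x(Mr)$. Therefore $\limsup_{x\to y}w(x)\le\mathcal N_y(Mr)$ at each $y\in S$. For a subharmonic function bounded above, the single boundary point at infinity can be ignored in the maximum principle [14]. We obtain

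$$\mathcal N_F\!\left(Mr\,e^{-g(0)}\right)=w(0)\le\max_{y\in S}\mathcal N_y(Mr)<\mathcal N_F(r).$$

Monotonicity forces $M<e^{g(0)}$. Equation (9) then gives $\mathrm{cap}\,S<x_0/M$, which proves the bound on $\mathcal E$.

If $r>R_F$, every $x\in[0,x_0]$ with $R_x\ge Mr$ lies in $\mathcal E$, whose length is at most $4x_0/M$. Letting $r$ decrease to $R_F$ proves Eq. (5). ∎

*Proof of (b) and (c).* Appendix A shows that every sequence of sizes has a subsequence along which

$$\liminf_{L}\mathcal N_F(r)/N\ge m(r)>0\qquad\text{for all } r>0,\tag{10}$$

for some function $m$. Under the assumption in (c), it also shows that $\limsup_{r\to0}m(r)/r^{2-\alpha}>0$. Equation (10) implies $R_F\to0$, and Eq. (5) then gives the convergence in measure.

Fix one such subsequence. If $n_x(Mr)<m(r)$, then $x$ belongs to the set (4) for all large $L$ in the subsequence. Continuity of capacity along increasing unions yields

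$$\mathrm{cap}\{x\in[0,x_0]:\ n_x(Mr)<m(r)\}\le x_0/M .\tag{11}$$

Keep $\rho=Mr$ fixed and let $M\to\infty$. The set where $n_x(\rho)=0$ then has zero capacity. Taking the union over integer $x_0$ and $1/\rho$ proves Eq. (6).

For (c), choose $r_k\to0$ and $c>0$ with $m(r_k)\ge cr_k^{2-\alpha}$. If $n_x(r)=o(r^{2-\alpha})$, then $x$ lies in the set (11) with $r=r_k$ for all large $k$. These $x$ form a set of capacity at most $x_0/M$ for every $M$, hence of zero capacity. ∎

An exceptional set cannot be avoided. Suppose that the system consists of two decoupled parts, one critical and one not, and that only the second is driven. At $x=1$ the work then carries no trace of the transition.

At finite order there is a simpler companion statement. The cumulant $\kappa_n(W_x)$ is a polynomial in $x$ of degree at most $n$, with constant term $(-1)^n\kappa_n(E_i)$. Lagrange interpolation at any $n+1$ distinct points $x_1,\dots,x_{n+1}$ gives

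$$|\kappa_n(E_i)|\le C\max_j|\kappa_n(W_{x_j})| ,\tag{12}$$

where $C$ depends only on these points. Thus, if $\kappa_n(E_i)/N$ is unbounded as $L\to\infty$, so is $\kappa_n(W_x)/N$ for all but at most $n$ values of $x$.

### C. Work cumulants as equilibrium susceptibilities

We now treat one prescribed protocol, absorbing $x$ into $H_f$. The lattice is periodic. We assume that $H$, $H_f$, and the time-dependent driving Hamiltonian have finite range and uniformly bounded terms. The duration of the drive is arbitrary but independent of $L$, and its amplitude need not be small. Write

$$H'=U^\dagger H_fU,\qquad D=H'-H .$$

We call an extensive operator *almost local* if its terms decay faster than every power of their range, uniformly in $L$. Appendix B gives the precise definition. The equilibrium susceptibilities of such operators are derivatives of the free energy:

$$(A_1;\dots;A_k)=(-1)^k\,\frac{\partial^k}{\partial g_1\cdots\partial g_k}\ln\mathrm{Tr}\,e^{-\beta H-\sum_jg_jA_j}\Big|_{g=0}.\tag{13}$$

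In particular, $(H;\dots;H)$ is an energy cumulant.

**Theorem 2.** There are Hermitian almost local operators $K_1,K_2,\dots$, with bounds uniform for bounded $\beta$, such that for every $L$ and $n$

$$\kappa_n(W)=(K_1;\dots;K_1)+\sum_{j=1}^{n-1}\frac{(-1)^{n-j}\,n!}{j!}\sum_{\substack{k_1+\dots+k_j=n\\ k_l\ge1}}(K_{k_1};\dots;K_{k_j}).\tag{14}$$

The first term has $n$ entries. Each $K_k$ is invariant under every unitary symmetry shared by $H$ and $H'$. The difference $K_1-D$ is a commutator with $H$.

*Proof.* For real $s$, define a Hermitian operator $K(s)$ by

$$e^{-K(s)}=e^{-sH'/2}\,e^{-(\beta-s)H}\,e^{-sH'/2}.\tag{15}$$

At each finite $L$ it is analytic in $s$, and we write $K(s)=\beta H+\sum_{k\ge1}s^kK_k$. It inherits the common symmetries of $H$ and $H'$. By Eq. (2), $G(s)=\mathrm{Tr}\,e^{-K(s)}/Z(\beta)$. Expanding the logarithm with Eq. (13) and collecting the coefficient of $s^n$ gives Eq. (14).

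The essential point is that the $K_k$ are almost local at every temperature. This is proved in Appendix B, together with the form of $K_1$. ∎

Theorem 2 rules out spurious divergences. If the susceptibilities of symmetric almost local operators are $O(N)$ up to order $n$, then $\kappa_n(W)=O(N)$ for every such symmetric protocol.

### D. Finite-size scaling for work cumulants

This subsection uses the equilibrium scaling hypothesis that also underlies Ref. [7]. Near a continuous transition, $\ln Z$ is the sum of a regular extensive part and a function of $uL^{1/\nu}$, where $u$ is the thermal scaling field. A perturbation $gA$ of $\beta H$ that preserves the symmetries of the model shifts $u$ by $a(A)g$ to first order. The coefficient $a(A)$ is linear in $A$ and bounded in $L$, and we normalize it by $a(H)=1$.

We assume this hypothesis in its differentiated form. For symmetric almost local operators, at $\beta=\beta_c+zL^{-1/\nu}$,

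$$(A_1;\dots;A_k)=\big[a(A_1)\cdots a(A_k)\,Y_k(z)+o(1)\big]L^{k/\nu}+O(N\ln N).\tag{16}$$

The logarithm allows for the marginal case $k=d\nu$. Equation (16) involves no assumption about the dynamics.

Take a symmetric protocol and any integer $n>d\nu$. In Eq. (14), all terms with $j<n$ are $O(L^{(n-1)/\nu})+O(N\ln N)$, which is $o(L^{n/\nu})$. Only the first term remains.

Since $K_1-D$ is a commutator with $H$, its thermal average vanishes at every temperature. Differentiating that average gives $(K_1;H;\dots;H)=(D;H;\dots;H)$. Equation (16) then shows that $a(K_1)=a(D)+o(1)$ whenever $Y_n(z)\neq0$. We arrive at

$$\kappa_n(W)=\big[a(D)^n\,Y_n(z)+o(1)\big]L^{n/\nu},\qquad n>d\nu .\tag{17}$$

The critical work cumulants are thus the energy cumulants multiplied by $a(D)^n$. The whole history of the drive enters through this one number. A similar dominance of the term with the most operator insertions was found for slow dissipative driving in Ref. [8].

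Suppose that $a(D)$ tends to a nonzero value. Then $\kappa_n/N$ grows as $L^{n/\nu-d}$ within a temperature window of width $L^{-1/\nu}$ around $T_c$, which determines both $T_c$ and $\nu$. A suitable $n$ exists for every $\nu$.

For a sudden change $\lambda\to\lambda+\delta$ in $H=H_0+\lambda H_1$, the condition $u=0$ gives

$$a(D)=\delta\,\partial_\lambda\ln T_c .\tag{18}$$

The requirement $a(D)\ne0$ is therefore the same as the condition $\partial_\lambda T_c\neq0$ implicit in Ref. [7]. For a general protocol with final scale $x$, we have $a=x\,a(H')-1$, which vanishes for at most one $x$.

## III. RESULTS FOR HARD-CORE BOSONS

We apply the theorems to the model of Ref. [7],

$$H=-t\sum_{\langle i,j\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)+V\sum_{\langle i,j\rangle}n_in_j-\mu\sum_in_i .\tag{19}$$

Consider a sudden quench to couplings $(t',V',\mu')$. Applying Theorem 1 on each ray through the origin and using Fubini's theorem, we find that Eq. (6) holds at any given thermal transition for Lebesgue-almost every final triple. This conclusion is independent of the lattice and the universality class, and it requires no knowledge of an order parameter.

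### A. Ising melting at vanishing hopping

We begin with a case where the average work gives no signal at all, while a higher cumulant can be evaluated without Eq. (16). Take the square lattice with even $L\ge4$, and set $t=0$ and $\mu=2V>0$. Then $H=-(V/2)B$, where $B$ counts the bonds with exactly one boson. This is the zero-field Ising antiferromagnet, with $T_c=V/[2\ln(1+\sqrt2)]$.

Suddenly switch on a hopping $\delta$ of any strength. We may take the initial eigenstates to be occupation states $|c\rangle$. Given $c$, the work is distributed as the observable $H+D-E_i$ in this product state. Its cumulants $k_n(c)$ satisfy

$$k_1=0,\qquad k_2=\langle c|D^2|c\rangle=\delta^2B(c),\qquad |k_4|\le CN .$$

The last bound holds because, in a product state, a joint cumulant of local terms vanishes unless their supports form a connected cluster.

Hence $\langle W\rangle=0$ at all temperatures. In contrast,

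$$\kappa_4(W)=\langle k_4\rangle+3\,\mathrm{Var}(k_2)=\frac{12\,\delta^4}{V^2}\,\mathrm{Var}(E_i)+O(N).\tag{20}$$

By the exact solution [15], $\mathrm{Var}(E_i)/N$ stays bounded for $T\ne T_c$ and grows as $\ln L$ at $T_c$. The fourth work cumulant per site therefore diverges at $T_c$ and at no other temperature.

### B. Power-law transitions, including $\nu>2/d$

At nonzero hopping, the model has Ising and three-state Potts melting transitions in two dimensions [7]. On the cubic lattice, its superfluid transition is expected to belong to the three-dimensional XY class, with $\nu\simeq0.6717$ [16]. In this last case $d\nu>2$.

All three classes have $d\nu<3$, so Eq. (17) applies to the third cumulant. For $a(D)\neq0$, the predicted peak heights are as follows.

| Class | $d$ | $\nu$ | $N^{-1}\partial\langle W\rangle/\partial T$ | $N^{-1}\kappa_3(W)$ |
|---|---|---|---|---|
| Ising | 2 | $1$ | $\ln L$ | $L$ |
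| Three-state Potts | 2 | $5/6$ | $L^{2/5}$ | $L^{8/5}$ |
| XY | 3 | $0.6717$ | bounded | $L^{1.47}$ |

The third cumulant thus detects the transition that the earlier indicator misses, and it diverges faster at the other two. It needs no temperature derivative, and its exponent is the same for a sudden quench and for a ramp of any fixed duration. This is the nonequilibrium counterpart of the third-moment method used in equilibrium simulations [17].

### C. Superfluid transition of infinite order

According to BKT theory, the free energy has an essential singularity at $T_{\rm BKT}$, while all its derivatives remain finite [18]. If the symmetric susceptibilities are accordingly extensive, Theorem 2 shows that no work cumulant per site diverges. Raising the order of the cumulant therefore cannot produce a divergent indicator.

Theorem 1(b) still applies, since its only input is the nonanalyticity. For almost every final scale and any protocol, an extensive number of work zeros accumulates at the origin when $T=T_{\rm BKT}$. This signal occurs at the transition temperature itself, unlike the smooth peak in $\partial\langle W\rangle/\partial T$. Equation (5) also transfers any known rate of approach. For example, the behavior $R_F\sim1/\ln^2L$ found for the classical XY model [19] would give $R_x=O(1/\ln^2L)$ for all but an arbitrarily small fraction of the scales.

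Such accumulation is absent for sudden quenches at high temperature. There the cluster expansion of $\ln\mathrm{Tr}(e^{-z_1H_f}e^{-z_2H})$ converges for complex $z_1,z_2$ smaller than an $L$-independent constant [20], so $R_x$ stays bounded away from zero. We have not proved that the zeros stay away at every noncritical temperature.

## IV. CONCLUSIONS

We have shown that the work distribution at a single temperature carries the signature of every nonanalyticity of the free energy. The result holds for any unitary protocol and for all final scales outside a set of zero capacity. It requires no scaling hypothesis and covers both $\nu>2/d$ and transitions of infinite order. It concerns the generating function arbitrarily close to $s=0$, whereas the Jarzynski equality [21] relates free energies to its value at $s=\beta$.

For each local protocol of finite duration, the work cumulants are exact finite sums of equilibrium susceptibilities. Under the usual equilibrium scaling hypothesis, they locate continuous transitions and determine $\nu$ with no restriction on its value. This extends the method of Ref. [7] to the exponents and the nonzero quench times left open there.

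Two questions remain. One is to prove the absence of nearby work zeros throughout a noncritical phase. The other is to determine how many repetitions of an experiment are needed to resolve these zeros near a BKT transition.

## APPENDIX A: FISHER ZEROS NEAR A NONANALYTIC POINT

Here we prove Eq. (10) and its refinement. The link between singularities and zeros goes back to Yang and Lee, and the exponent below is the one suggested by scaling [9,22]. Our argument assumes nothing about the positions of the zeros. Put

$$u_L(s)=\frac1N\ln\left|\frac{Z(\beta_c-s)}{Z(\beta_c)}\right|,\qquad P(y)=\phi(\beta_c-y)-\phi(\beta_c).$$

The functions $u_L$ are subharmonic and satisfy $u_L(0)=0$ and $u_L(s)\le u_L(\mathrm{Re}\,s)\le J|s|$.

We use the compactness theorem for subharmonic functions [23]. It states that a sequence which is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence, $\limsup u_L\le u$ at every point.

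For real $y$, this gives $u(y)\ge P(y)$. We also have $u(s)\le P(\mathrm{Re}\,s)$ almost everywhere. By the sub-mean-value property and the continuity of $P$, this bound holds everywhere. Thus $u=P$ on the real axis.

The counting measures of the Fisher zeros, divided by $N$, converge weakly to $\sigma=\Delta u/2\pi$. Let $\mathbb D_r$ be the open disk $|s|<r$. Each zero in $\mathbb D_{r/e}$ contributes at least $1$ to $\mathcal N_F(r)$, so

$$\liminf_L\mathcal N_F(r)/N\ge\sigma(\mathbb D_{r/e})\equiv m(r).$$

If $m(r)=0$ for some $r$, then $u$ is harmonic near the origin and $P$ is analytic there. This contradicts the presence of a transition and proves Eq. (10).

Now make the assumption of Theorem 1(c), and let $q=2-\alpha$. Choose an integer $k$ larger than both $q$ and the degree of the polynomial. Choose a bounded function $\chi$ on $[-1,1]$ that is orthogonal to all polynomials of degree at most $k$, but not to the singular term of $P$. Then

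$$I(r)=\int_{-1}^1\chi(y)P(ry)\,dy=c\,r^q+o(r^q),\qquad c\ne0 .\tag{A1}$$

In the unit disk, $u$ is the sum of a harmonic function and $\int_{\mathbb D_1}\ln|s-\zeta|\,d\sigma(\zeta)$. The harmonic part contributes $O(r^{k+1})$ to $I(r)$. For the other part, we use

$$\left|\int_{-1}^1\chi(y)\ln|ry-\zeta|\,dy\right|\le C\,(1+|\zeta|/r)^{-k-1}.$$

For $|\zeta|\ge2r$, this follows by expanding the logarithm in $ry/\zeta$. For $|\zeta|<2r$, it follows by dropping the constant $\ln r$ and using local integrability. Consequently,

$$|I(r)|\le Cr^{k+1}+C\int_0^\infty\frac{\sigma(\mathbb D_{rv}\cap\mathbb D_1)}{(1+v)^{k+2}}\,dv .$$

If $\sigma(\mathbb D_r)=o(r^q)$, dominated convergence makes the right side $o(r^q)$, contrary to Eq. (A1). Hence $\limsup_{r\to0}m(r)/r^q>0$.

## APPENDIX B: LOCALITY OF THE EFFECTIVE HAMILTONIAN

Consider decompositions $A=\sum_i\sum_{r\ge0}A_{i,r}$, where $A_{i,r}$ acts within distance $r$ of site $i$. Define

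$$\|A\|_p=\inf\sum_{r\ge0}(1+r)^p\max_i\|A_{i,r}\| ,$$

with the infimum taken over all such decompositions. The operator $A$ is almost local if $\|A\|_p$ is bounded in $L$ for every $p\geq0$.

We need two estimates. First,

$$\|[A,B]\|_p\le C_p\|A\|_{p+d}\|B\|_{p+d}.\tag{B1}$$

Indeed, $[A_{i,r},B_{j,r'}]$ is nonzero for at most $(2r+2r'+1)^d$ sites $j$, and it then acts within distance $r+2r'$ of $i$.

Second, let $\mathcal U$ be the evolution for a time $\tau$ under a finite-range Hamiltonian with bounded, possibly time-dependent terms. Then

$$\|\mathcal U^\dagger A\,\mathcal U\|_p\le C_p(1+|\tau|)^p\|A\|_{p+d}.\tag{B2}$$

To see this, we use the Lieb-Robinson bound [24] in the following form. If $O$ acts within distance $r$ of a site, then $\mathcal U^\dagger O\,\mathcal U$ has approximants $O_\ell$ acting within distance $r+\ell$, with

$$\|O_\ell\|\le\|O\|,\qquad\|\mathcal U^\dagger O\,\mathcal U-O_\ell\|\le C(1+r)^d\|O\|\,e^{-c(\ell-v|\tau|)} .$$

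Write $\mathcal U^\dagger O\,\mathcal U=O_{\ell_0}+\sum_{\ell>\ell_0}(O_\ell-O_{\ell-1})$ with $\ell_0=\lceil v|\tau|\rceil$. Summing the weighted norms gives Eq. (B2). In particular, $H'$ and $D$ are almost local.

We next derive a flow equation for $K(s)$. Differentiating Eq. (15) gives

$$\frac{d}{ds}e^{-K}=-\frac12\left(Q\,e^{-K}+e^{-K}Q^\dagger\right),\qquad Q(s)=H'-e^{-sH'/2}He^{sH'/2}.\tag{B3}$$

Here $Q(0)=D$. The higher Taylor coefficients of $Q$ are nested commutators of $H'$ with $H$, and they are almost local by Eq. (B1).

Let $Q^\pm=(Q\pm Q^\dagger)/2$. Work in an eigenbasis of $K(s)$ with eigenvalues $\varepsilon_a$, and put $\omega=\varepsilon_a-\varepsilon_b$. The $(a,b)$ element of the left side of Eq. (B3) is $(dK/ds)_{ab}\,(e^{-\varepsilon_a}-e^{-\varepsilon_b})/\omega$. Solving for the derivative gives

$$\left(\frac{dK}{ds}\right)_{ab}=\frac\omega2\coth\!\left(\frac\omega2\right)Q^+_{ab}+\frac\omega2\,Q^-_{ab},$$

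with the limit understood at $\omega=0$. The partial-fraction expansion of the hyperbolic cotangent can be written as

$$\frac\omega2\coth\frac\omega2=1+\sum_{l\ge1}\frac{2\omega^2}{\omega^2+4\pi^2l^2}=1+\omega^2\int_{-\infty}^\infty h(\tau)e^{i\omega\tau}d\tau ,$$

where

$$h(\tau)=\sum_{l\ge1}\frac{e^{-2\pi l|\tau|}}{2\pi l}=-\frac{1}{2\pi}\ln\left(1-e^{-2\pi|\tau|}\right).$$

The kernel $h$ is integrable and decays exponentially. We obtain the exact equation

$$\frac{dK}{ds}=Q^++\frac12[K,Q^-]+\int_{-\infty}^\infty h(\tau)\,e^{i\tau K}[K,[K,Q^+]]\,e^{-i\tau K}d\tau ,\tag{B4}$$

which involves only commutators and real-time evolution.

Now argue by induction, starting from $K_0=\beta H$. Suppose that $K_0,\dots,K_k$ are almost local. The coefficient of $s^k$ on the left of Eq. (B4) is $(k+1)K_{k+1}$. On the right, it involves only $K_0,\dots,K_k$ and the coefficients of $Q^\pm$. Differentiation under the integral is allowed because, at fixed $L$, each $s$-derivative of the operator multiplying $h$ grows at most polynomially in $\tau$.

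Expand the conjugation by $e^{i\tau K(s)}$ in a Dyson series about $\beta H$. Its contribution at order $s^k$ is a finite sum of at most $k$-fold integrals over times between $0$ and $\tau$. Each integrand is a nested commutator of almost local operators evolved with $\beta H$.

By Eqs. (B1) and (B2), every norm $\|\cdot\|_p$ of this contribution is bounded by a polynomial in $|\tau|$, uniformly in $L$ and for bounded $\beta$. Its integral against $h$ is therefore finite, and the first two terms of Eq. (B4) are controlled by Eq. (B1). Thus $K_{k+1}$ is almost local, which completes the induction.

Finally, setting $s=0$ in Eq. (B4) gives

$$K_1=D+\beta^2\left[H,\left[H,\int_{-\infty}^\infty h(\tau)\,e^{i\beta\tau H}De^{-i\beta\tau H}d\tau\right]\right].$$

Hence $K_1-D$ is a commutator with $H$, and the proof of Theorem 2 is complete.
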